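\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{Poisson Arrivals Are the Worst Case\\ for the $k$-Unit I.I.D.\ Prophet Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision-maker sees $n$ independent samples of a known distribution, one at a time, and may keep $k$ of them without recall. Let $\gamma_{k,n}$ be the largest fraction of the expected sum of the $k$ best samples that she can secure for every distribution. Jiang, Ma and Zhang observed numerically that $\inf_n\gamma_{k,n}=\lim_n\gamma_{k,n}$, and left the proof open for $k\geq2$. We prove this equality for every $k\geq 2$. More precisely, if $\gamma_k$ is the corresponding ratio when offers arrive according to a Poisson process, then for all $n>k$,
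\[
\gamma_k+\frac1{400\,n}\;\leq\;\gamma_{k,n}\;\leq\;\frac{n+1}{n-k}\,\gamma_k .
\]
Thus $\gamma_k$ is the tight constant of the $k$-unit i.i.d.\ prophet inequality, and the guarantees previously obtained for large $n$ hold for every $n$. The proof associates an explicit Poisson instance with each discrete one, and compares the two by backward induction. As an application, we obtain the worst-case efficiency of equilibria when $k$ ranked players compete for i.i.d.\ values.
\end{abstract}

\section{Introduction}

\subsection{Context}
A prophet inequality measures what is lost when past offers cannot be recalled. A decision-maker with full recall waits until the end and takes the best offers, whereas one without recall must answer each offer on the spot. For i.i.d.\ values and a single selection the loss is well understood. Hill and Kertz \cite{HK82} studied the worst case for each number of periods $n$. The tight constant over all $n$ is about $0.745$ \cite{K86,CFHOV21}, and it is approached as $n\to\infty$.

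There is a short reason why large $n$ is worst in that case. A sample of $F$ is the best of $m$ samples of $F^{1/m}$. Splitting each period into $m$ subperiods thus leaves the prophet's payoff unchanged, and it can only hurt the decision-maker, who loses recall within the period.

With $k\geq2$ selections this argument breaks down. After the split, several good offers can fall in the same period, and both the prophet and the decision-maker can profit from them. Jiang, Ma and Zhang \cite{JMZ22} characterized the tight ratio $\gamma_{k,n}$ for fixed $k$ and $n$ by a linear program. Their computations suggested that
\begin{equation}\label{eq:question}
\inf_{n}\gamma_{k,n}=\lim_{n\to\infty}\gamma_{k,n}.
\end{equation}
They state the proof of \eqref{eq:question} for all $k>1$ as an open problem, and identify it as the step missing from the $k$-unit i.i.d.\ prophet inequality.

\subsection{Our paper}
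We prove \eqref{eq:question}. Our contributions are the following.\\

\noindent{\bf The worst number of periods.}
For every $k\geq 2$ we show that $\gamma_{k,n}$ is strictly larger than the ratio $\gamma_k$ of the problem with Poisson arrivals, and that the difference is of exact order $1/n$ for fixed $k$ (Theorem~\ref{thm:main}). Consequently, the asymptotic guarantee of Brustle, Perez-Salazar and Verdugo \cite{BPV24}, which is about $0.829$ for $k=2$, is valid for every $n$. Moreover, $\gamma_{k,n}$ determines $\gamma_k$ up to an error $(k+1)/(n+1)$. We do not give a closed form for $\gamma_k$, and we do not claim that $\gamma_{k,n}$ is monotone in $n$.\\

\noindent{\bf Comparison of the two models.}
Our argument resembles the method by which Gensbittel, Pizarro and Renault \cite{GPR24} compare selection games with and without recall. They index auxiliary problems by the current state, and carry an inequality between the two models backwards through a one-period operator that is monotone in the continuation payoffs. We use backward induction to compare the discrete and Poisson models, viewing one period as a stretch of Poisson time. The key ingredient is that a selection ends the stretch early, so that it must be charged a fraction $\theta\geq1/2$ of a period. This leads to an explicit Poisson instance in which both payoffs drop by about the same amount, so that their ratio decreases (Theorem~\ref{thm:compare}). The error terms are then absorbed with the help of a solvable example (Section~\ref{sec:exp}).\\

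\noindent{\bf Efficiency of equilibria.}
Suppose that $k$ players compete for i.i.d.\ values without recall, with ties broken by a fixed ranking. We deduce that the worst-case Prophet Ratio of this game is exactly $1/\gamma_k$ (Corollary~\ref{cor:game}).

\subsection{Related literature}

\paragraph{Selection of several values.}
For every $n$, a single threshold secures the fraction $1-k^ke^{-k}/k!$, which is about $0.729$ for $k=2$ \cite{Y11,AM23}. Beyhaghi et al.\ \cite{BGPPS21} improved this guarantee. The works closest to ours are \cite{JMZ22}, which treats each fixed $n$, and \cite{BPV24}, which bounds the ratio from below for large $n$ through a system of differential equations. Molina et al.\ \cite{MGLP24} also obtain asymptotic lower bounds. Our proofs do not use these results. More recently, Kong and Murthy \cite{KM26} studied the limit $n\to\infty$ for a fixed distribution. For one selection, Poisson arrivals were studied by Allaart \cite{A07}.

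\paragraph{Selection with competition.}
The games of \cite{GPR24} have two players and random tie-breaking. The competitive ratio for two selections appears there as the quotient of the Price of Stability by the Prophet Ratio, but its worst case over $n$ is not considered. Ezra, Feldman and Kupfer \cite{EFK21} show that, under ranked tie-breaking, equilibrium play reproduces the optimal policy of a single decision-maker with $k$ selections.

\paragraph{Tools.}
The recursion for the thresholds is due to Derman, Lieberman and Ross \cite{DLR72}. Our example is a truncated version of the exponential demand model solved by Gallego and van Ryzin \cite{GvR94}. The comparison of the two prophets is a comparison of Stein kernels, in the spirit of \cite{LRS17}, and we prove it directly.

\subsection{Roadmap}
Section~\ref{sec:model} defines the two models. Section~\ref{sec:results} opens with an example and then states the results. All proofs are in Section~\ref{sec:proofs}.

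\section{Model}\label{sec:model}
The number $k$ of selections is fixed throughout. We write $\Pi_s$ for a Poisson variable with mean $s$, and $\Gamma$ for a Gamma variable with shape $k$ and scale $1$. We set
\[
g_n(u)=\EE[\mathrm{Bin}(n,u)\wedge k],\qquad g(s)=\EE[\Pi_s\wedge k]=\EE[\Gamma\wedge s].
\]
The last equality holds because $g'(s)=\PP(\Pi_s\leq k-1)=\PP(\Gamma>s)$.

\subsection{Description of the problems}
\begin{enumerate}
\item {\bf Discrete case.} There are $n>k$ independent samples of a variable $X\geq0$ with law $F$ and mean $h\in(0,\infty)$. Put
\[
u(y)=\PP(X>y),\qquad \psi(y)=\EE(X-y)^+=\int_y^\infty u .
\]
Let $V_j^t$ be the optimal expected payoff without recall when $j$ selections and $t$ periods remain. Then $V_0^t=V_j^0=0$ and
\begin{equation}\label{eq:dp}
V_j^{t+1}=V_j^t+\psi(\tau_j^t),\qquad\text{where }\tau_j^t=V_j^t-V_{j-1}^t\geq0 .
\end{equation}
The payoffs of the decision-maker and of the prophet are
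\[
V_n(F)=V_k^n,\qquad M_n(F)=\int_0^\infty g_n(u(y))\dd y .
\]

\item {\bf Poisson case.} An instance is a nonzero, nonincreasing, right-continuous and integrable function $\Lambda:[0,\infty)\to[0,\infty)$. Offers arrive on $[0,1]$ according to a marked Poisson process, those of value above $y$ at rate $\Lambda(y)$. The optimal payoff $v_j(r)$ with $j$ selections and remaining time $r$ solves the usual dynamic programming equation
\begin{equation}\label{eq:hjb}
v_j'=\Psi(v_j-v_{j-1}),\qquad v_j(0)=0,\quad v_0=0,\qquad\text{where }\Psi(z)=\int_z^\infty\Lambda .
\end{equation}
The two payoffs are
\[
V_\infty(\Lambda)=v_k(1),\qquad M_\infty(\Lambda)=\int_0^\infty g(\Lambda(y))\dd y .
\]
\end{enumerate}

\begin{definition}
The tight ratios of the two models are
\[
\gamma_{k,n}=\inf_F\frac{V_n(F)}{M_n(F)}\qquad\text{and}\qquad\gamma_k=\inf_\Lambda\frac{V_\infty(\Lambda)}{M_\infty(\Lambda)} .
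\]
\end{definition}
For $n\leq k$ the decision-maker keeps every sample, and the ratio is $1$.

\section{Results}\label{sec:results}

\subsection{Motivating example}
Take $k=2$ and $n=3$, and let $X$ equal $1$, $1/2$, $0$ with probabilities $0.2$, $0.5$, $0.3$. Then $h=0.45$, $V_3(F)=1.1295$ and $M_3(F)=1.1745$. The ratio is about $0.96$.

We look for a Poisson instance that is at least as hard. Set $\theta=3/4$. Replace each value $y$ by $y-\theta\,\EE[X\wedge y]$, and each tail probability $u$ by the rate $(n-\theta k)u/(1-\theta u)$. The positive values become $0.6625$ and $0.2375$. Offers of the higher value arrive at rate about $0.353$, and the total rate is about $2.211$. Solving \eqref{eq:hjb} gives $V_\infty\approx0.472$, while $M_\infty\approx0.513$.

Both payoffs have fallen by about $0.66$, which is close to $\theta kh=0.675$. The gap between them is almost unchanged, and so the ratio has fallen, to about $0.92$. We will show that this construction works in general.

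\subsection{The worst number of periods}\label{sec:main}

\begin{thm}\label{thm:main}
For all integers $n>k\geq2$,
\[
\gamma_k+\frac{1}{400\,n}\;\leq\;\gamma_{k,n}\;\leq\;\frac{n+1}{n-k}\,\gamma_k .
\]
In particular, $\inf_n\gamma_{k,n}=\lim_{n\to\infty}\gamma_{k,n}=\gamma_k$, and the infimum is not attained.
\end{thm}

Hence $V_n(F)\geq\gamma_kM_n(F)$ for all $n$ and $F$, and no larger constant has this property. Any lower bound on the ratio that is proved for $n\to\infty$ holds for each $n$.

\subsection{Comparison of the two models}\label{sec:compare}
The lower bound in Theorem~\ref{thm:main} rests on the next result. Let
\[
d_k=\max_{s\geq0}\;s(s-2k)\,\PP(\Pi_s=k).
\]

\begin{thm}\label{thm:compare}
Let $n>k$, and let $F$ have finite support with $0<\PP(X=0)<1$. Set $\theta=n/(2n-k)\in(1/2,1)$ and $L=n-\theta k$. Define a Poisson instance $\Lambda$ by
\begin{equation}\label{eq:transform}
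\Lambda\big(y-\theta\,\EE[X\wedge y]\big)=\frac{L\,u(y)}{1-\theta u(y)},\qquad y\geq0 .
\end{equation}
Then:
\begin{itemize}
\item[a)] $V_\infty(\Lambda)\leq V_n(F)-\theta h\big(k-\frac{\sqrt k}{8}\big)$;
\item[b)] $M_\infty(\Lambda)\geq M_n(F)-\theta h\big(k+\frac{d_k}{2n}\big)$.
\end{itemize}
\end{thm}

The map $z(y)=y-\theta\,\EE[X\wedge y]$ has right derivative $1-\theta u(y)\in[1-\theta,1]$. It is therefore an increasing bijection of $[0,\infty)$, and \eqref{eq:transform} does define an instance.

The comparison in the other direction is easier.

\begin{proposition}\label{prop:reverse}
For every Poisson instance $\Lambda$ and every $n>k$, there is a distribution $F$ such that $V_n(F)\leq V_\infty(\Lambda)$ and $M_n(F)\geq\frac{n-k}{n+1}M_\infty(\Lambda)$.
\end{proposition}

\subsection{Efficiency of equilibria}\label{sec:eff}
Consider $k$ players who observe the same $n$ samples of an atomless $F$. Each of them wants one sample and has no recall, and a contested sample goes to the bidder of highest rank. As in \cite{GPR24}, the Prophet Ratio is $M_n(F)$ divided by the best sum of payoffs at a subgame-perfect equilibrium.

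\begin{corollary}\label{cor:game}
For $k\geq2$, the supremum of the Prophet Ratio over all $n$ and all atomless $F$ equals $1/\gamma_k$. For each fixed $n$ the supremum is strictly smaller.
\end{corollary}

\subsection{Example: Truncated exponential values}\label{sec:exp}
In Theorem~\ref{thm:compare}, the common drop $\theta hk$ works in our favor by an amount $\theta hk(1-\gamma_k)$. This amount has to exceed the two error terms, so we need to know that $\gamma_k$ is not too close to $1$. For $0\leq a<k<b$, consider the instance
\begin{equation}\label{eq:exp}
\Lambda_{a,b}(y)=be^{-y}\,\mathbf 1\{be^{-y}>a\}.
\end{equation}
For this family equation \eqref{eq:hjb} can be solved explicitly, which gives the following bound.

\begin{proposition}\label{prop:exp}
For every $k\geq2$,
\[
k(1-\gamma_k)\;\geq\;\frac{\sqrt k}{8}+\frac{d_k}{2(k+1)}+\frac1{200}.
\]
\end{proposition}

\section{Proofs}\label{sec:proofs}
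We first derive Theorem~\ref{thm:main} and Corollary~\ref{cor:game} from the other three statements. Those are then proved, independently of one another.

\subsection{Proofs for Sections~\ref{sec:main} and \ref{sec:eff}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Proposition~\ref{prop:reverse}.

For the lower bound, note that replacing $X$ by a coupled variable $X'$ changes $M_n$ by at most $n\EE|X-X'|$. The same is true of $V_n$, by induction on the recursion $V_j^{t+1}=\EE\max\{V_j^t,X+V_{j-1}^t\}$. We may thus assume that $F$ has finite support and $0<\PP(X=0)<1$.

Let $\Lambda$ be given by \eqref{eq:transform}. Using Theorem~\ref{thm:compare}, the inequality $V_\infty(\Lambda)\geq\gamma_kM_\infty(\Lambda)$ and $\gamma_k\leq 1$, we obtain
\[
V_n(F)\geq\gamma_kM_n(F)+\theta h\Big[k(1-\gamma_k)-\frac{\sqrt k}{8}-\frac{d_k}{2n}\Big].
\]
Since $n\geq k+1$, the bracket is at least $1/200$ by Proposition~\ref{prop:exp}. We conclude because $\theta\geq1/2$ and $h\geq M_n(F)/n$.
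\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:game}]
Ezra, Feldman and Kupfer \cite{EFK21} prove that this game has a subgame-perfect equilibrium in which the players select the same samples as an optimal decision-maker with $k$ selections. No strategy profile can yield a larger sum of payoffs, so the Prophet Ratio is $M_n(F)/V_n(F)$. By the continuity noted above, restricting $F$ to be atomless does not change $\gamma_{k,n}$. It remains to apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:compare}}

\paragraph{The decision-maker.}
Let $F$, $\theta$, $L$ and $\Lambda$ be as in Theorem~\ref{thm:compare}, and let $\bar y$ be the largest point of the support of $F$. The function $\psi$ is a convex decreasing bijection from $[0,\bar y]$ onto $[0,h]$. We denote its inverse by $\tau(\cdot)$, which is also convex. With the convention $\tau_0^t=\bar y$, define
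\[
H_j^t=\psi(\tau_j^t)=V_j^{t+1}-V_j^t,\qquad D_j^t=V_j^t-tH_j^t .
\]
Thus $H_j^t$ is the value of one more period.

Call a state $(j,t)$ \emph{transient} if $t\geq j\geq1$, and \emph{terminal} if $j=0$ or $t=j-1$. If $j=0$ then $H_j^t=0$. If $t=j-1$ then $V_j^t=V_{j-1}^t=th$, so that $H_j^t=h$. In both cases $D_j^t=0$.

The first lemma says that $H$ is a martingale for suitable transition probabilities.

\begin{lemma}\label{lem:chain}
Let $(j,t)$ be transient. Then
\[
\Delta:=H_j^{t-1}-H_{j-1}^{t-1}=\tau_j^t-\tau_j^{t-1}>0\qquad\text{and}\qquad p:=\frac{H_j^{t-1}-H_j^t}{\Delta}\in(0,1).
\]
Moreover,
\begin{align}
H_j^t&=(1-p)H_j^{t-1}+pH_{j-1}^{t-1},\label{eq:mart}\\
D_j^t&=(1-p)D_j^{t-1}+pD_{j-1}^{t-1}+p\,\tau_j^t .\label{eq:D}
\end{align}
\end{lemma}
\begin{proof}
Subtracting \eqref{eq:dp} for $j-1$ from \eqref{eq:dp} for $j$ shows that the two expressions for $\Delta$ agree. When $\tau_j^{t-1}\leq\tau_{j-1}^{t-1}$, this identity reads
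\[
\tau_j^t=\EE\,\mathrm{med}[\tau_{j-1}^{t-1},\tau_j^{t-1},X],
\]
where med is the median. The variable $X$ takes both values $0$ and $\bar y$ with positive probability. Starting from $\tau_j^{j-1}=0$, induction on $t$ then gives
\[
\tau_j^{t-1}<\tau_j^t<\tau_{j-1}^{t-1}\leq\bar y
\]
at all transient states. Hence $\Delta>0$. The number $p$ is the average of $u$ over $[\tau_j^{t-1},\tau_j^t]$, so it lies in $(0,1)$.

Equation \eqref{eq:mart} restates the definition of $p$. It implies
\[
(1-p)D_j^{t-1}+pD_{j-1}^{t-1}=V_j^{t-1}-p\,\tau_j^{t-1}-(t-1)H_j^t .
\]
On the other hand, $D_j^t=V_j^{t-1}+H_j^{t-1}-tH_j^t$. The difference is $p\Delta+p\,\tau_j^{t-1}=p\,\tau_j^t$.
\end{proof}

We turn to the Poisson instance. Rescale time by setting $w_j(r)=v_j(r/L)$, so that $V_\infty(\Lambda)=w_k(L)$ and $w_j'=\hat\Psi(w_j-w_{j-1})$ with $\hat\Psi=\Psi/L$. The change of variables $z=z(y)$ in \eqref{eq:transform} gives $\hat\Psi(z(y))=\psi(y)$. Since $z(y)=y-\theta(h-\psi(y))$, we have $\hat\Psi(0)=h$, and the inverse of $\hat\Psi$ on $(0,h]$ is
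\[
\hat\tau(H)=\tau(H)-\theta(h-H).
\]
Values are bounded, so each $w_j$ is bounded. For $H\in[0,h]$ we can therefore define
\[
C_j(H)=\sup_{r\geq0}\,\{w_j(r)-Hr\},\qquad Z_j(H)=C_j(H)+\theta j(h-H).
\]
We have $Z_0=0$. We also have $Z_j(h)=0$, because $w_j'\leq h$.

The next lemma is the one-period comparison: $Z$ satisfies \eqref{eq:D} as an inequality, up to an explicit error. For $p\in(0,1)$ let
\[
B(p)=\frac{p+(1-\theta p)\ln(1-p)}{p^2}.
\]

\begin{lemma}\label{lem:step}
At every transient state $(j,t)$, with $p$ and $\Delta$ as in Lemma~\ref{lem:chain},
\[
Z_j(H_j^t)\leq(1-p)Z_j(H_j^{t-1})+pZ_{j-1}(H_{j-1}^{t-1})+p\,\tau_j^t+p(1-p)\Delta\,B(p).
\]
\end{lemma}
\begin{proof}
Write $H^0=H_j^t$, $H^+=H_j^{t-1}$, $H^-=H_{j-1}^{t-1}$ and $x=-\ln(1-p)$.

Let $H\in(0,h)$. Since $w_j$ is bounded and $w_j'(0)=h$, the supremum defining $C_j(H)$ is attained at some $r>0$. There $w_j'(r)=H$, that is, $w_j(r)-w_{j-1}(r)=\hat\tau(H)$. Thus
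\[
C_j(H)=\hat\tau(H)+w_{j-1}(r)-Hr\leq\hat\tau(H)+C_{j-1}(H^-)-(H-H^-)r .
\]
The function $C_j$ is convex, and $C_j'(H)=-r$ wherever it is differentiable. So for almost every $H\in(0,h)$,
\begin{equation}\label{eq:conj}
C_j(H)-(H-H^-)C_j'(H)\leq\hat\tau(H)+C_{j-1}(H^-).
\end{equation}

Consider the path $H_\sigma=H^-+(1-p)\Delta e^\sigma$ for $\sigma\in[0,x]$. By \eqref{eq:mart}, it goes from $H^0>0$ to $H^+\leq h$. At $H=H_\sigma$, the left side of \eqref{eq:conj} equals $-e^{\sigma}\frac{\mathrm d}{\mathrm d\sigma}\big[e^{-\sigma}C_j(H_\sigma)\big]$. Multiplying by $e^{-\sigma}$ and integrating, we get
\begin{equation}\label{eq:int}
C_j(H^0)\leq(1-p)C_j(H^+)+pC_{j-1}(H^-)+\int_0^xe^{-\sigma}\hat\tau(H_\sigma)\dd\sigma .
\end{equation}

On $[H^0,H^+]$ the convex function $\tau(\cdot)$ lies below its chord, which has slope $-1/p$. Hence
\[
\int_0^xe^{-\sigma}\tau(H_\sigma)\dd\sigma\leq p\,\tau_j^t-\frac1p\int_0^xe^{-\sigma}(H_\sigma-H^0)\dd\sigma=p\,\tau_j^t-(1-p)\Delta\,\frac{x-p}{p}.
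\]
We also have the two identities
\begin{align*}
-\theta\int_0^xe^{-\sigma}(h-H_\sigma)\dd\sigma&=-\theta p(h-H^-)+\theta(1-p)\Delta x,\\
\theta j(h-H^0)&=(1-p)\,\theta j(h-H^+)+p\,\theta(j-1)(h-H^-)+\theta p(h-H^-).
\end{align*}
We insert the chord bound and the first identity in \eqref{eq:int}, and add the second identity. The terms $\theta p(h-H^-)$ cancel. This gives the claim, since $\theta x-(x-p)/p=pB(p)$.
\end{proof}

\begin{lemma}\label{lem:B}
Let $\kappa=\sqrt{1-k/n}$. Then $B(p)\leq\theta/(4\kappa)$ for all $p\in(0,1)$.
\end{lemma}
\begin{proof}
We have $1/\theta=1+\kappa^2$. Expanding the logarithm,
\[
\frac{B(p)}{\theta}=\sum_{i\geq2}\frac{p^{i-2}}{i}\Big(\frac1{i-1}-\kappa^2\Big).
\]
The positive terms are those with $2\leq i\leq m+1$, for some $m\geq1$. Keeping only these and replacing $p$ by $1$ gives $B(p)/\theta\leq\alpha_m-\kappa^2\beta_m$, where
\[
\alpha_m=\frac m{m+1},\qquad\beta_m=\sum_{i=2}^{m+1}\frac1i .
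\]
The maximum of $\kappa(\alpha_m-\kappa^2\beta_m)$ over $\kappa\geq0$ is $\frac{2}{3\sqrt3}\sqrt{\alpha_m^3/\beta_m}$. It is therefore enough to check that $\alpha_m^3/\beta_m\leq27/64=0.421875$.

For $m=1,\dots,9$, the values of $\alpha_m^3/\beta_m$ to three decimals are
\[
0.250,\ 0.356,\ 0.389,\ 0.399,\ 0.399,\ 0.395,\ 0.390,\ 0.384,\ 0.378 .
\]
For $10\leq m\leq15$ we have $\alpha_m^3<0.83$ and $\beta_m>2$. For $m\geq16$ we have $\alpha_m<1$ and $\beta_m>2.4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}, part a)]
Consider the Markov chain that starts at $(k,n-1)$ and stops at the first terminal state. From a transient state $(j,t)$ it moves to $(j-1,t-1)$ with probability $p$, and to $(j,t-1)$ with probability $1-p$. Below, sums run over the transient states it visits, and $H=H_k^{n-1}$.

Both $Z_j(H_j^t)$ and $D_j^t$ vanish at terminal states. Backward induction with Lemma~\ref{lem:step}, equation \eqref{eq:D} and Lemma~\ref{lem:B} gives
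\begin{equation}\label{eq:sum}
Z_k(H)\leq D_k^{n-1}+\frac{\theta}{4\kappa}\,\EE\sum p(1-p)\Delta .
\end{equation}

We bound the last sum by the Cauchy--Schwarz inequality. By \eqref{eq:mart}, $H_j^t$ is a martingale along the chain. It takes values in $[0,h]$, and its increments have conditional variance $p(1-p)\Delta^2$. Hence
\[
\EE\sum p(1-p)\Delta^2\leq h^2/4 .
\]
The chain makes at most $k$ moves of the first kind and at most $n-k$ of the second. So $\EE\sum p\leq k$ and $\EE\sum(1-p)\leq n-k$. With $\mu=k/n$ we have $(1-\mu)^2p+\mu^2(1-p)-p(1-p)=(p-\mu)^2\geq0$, and therefore
\[
\EE\sum p(1-p)\leq(1-\mu)^2k+\mu^2(n-k)=k\kappa^2 .
\]
Thus $\EE\sum p(1-p)\Delta\leq h\kappa\sqrt k/2$, and the last term of \eqref{eq:sum} is at most $\theta h\sqrt k/8$.

Finally, $V_n(F)=V_k^{n-1}+H=D_k^{n-1}+nH$. Since $L=n-\theta k$, we conclude that
\[
V_\infty(\Lambda)=w_k(L)\leq C_k(H)+LH=Z_k(H)+nH-\theta kh\leq V_n(F)-\theta kh+\frac{\theta h\sqrt k}{8}.\qedhere
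\]
\end{proof}

\paragraph{The prophet.}
For $u\in[0,1]$ put $s=s(u)=Lu/(1-\theta u)$. Let $\varphi=k-g$, and define
\[
G_0(u)=k-g_n(u),\qquad G_1(u)=(1-\theta u)\,\varphi(s(u)).
\]

\begin{lemma}\label{lem:prophet}
For all $u\in[0,1]$ we have $G_1(u)-G_0(u)\leq\delta u$, where $\delta=\theta d_k/(2n)$.
\end{lemma}
\begin{proof}
We first show that $G_0$ and $G_1$ solve similar differential equations. The function $G_0''$ is proportional to $u^{k-1}(1-u)^{n-k-1}$, and $\varphi''(s)=\PP(\Pi_s=k-1)$. It follows that
\begin{equation}\label{eq:ode0}
nG_0-(nu-k)G_0'=u(1-u)G_0'',\qquad \varphi-(s-k)\varphi'=s\varphi'' .
\end{equation}
Indeed, in each identity the two sides have the same derivative and vanish at $0$. Next,
\[
G_1'=-\theta\varphi+\frac{L\varphi'}{1-\theta u},\qquad G_1''=\frac{L^2\varphi''}{(1-\theta u)^3},\qquad nu-k=(1-\theta u)(s-k).
\]
Together with \eqref{eq:ode0}, these give
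\begin{equation}\label{eq:ode1}
nG_1-(nu-k)G_1'=Ls\varphi''(s)=u(1-\theta u)^2G_1'' .
\end{equation}

Let $E(u)=G_1(u)-G_0(u)-\delta u$, and suppose that its maximum on $[0,1]$ is positive. We have $E(0)=0$. We also have $E'(1)<0$, since $G_1'<0$ and $G_0'(1)=0$ for $n>k$. So the maximum is attained at an interior point $u$, where $G_1'-G_0'=\delta$ and $G_1''\leq G_0''$. By \eqref{eq:ode0} and \eqref{eq:ode1}, at this point
\[
nE(u)=-k\delta+u(1-\theta u)^2G_1''-u(1-u)G_0''\leq-k\delta+Ls\varphi''(s)\Big[1-\frac{1-u}{(1-\theta u)^2}\Big].
\]
Our choice of $\theta$ gives $L=2\theta(n-k)$, $1-\theta=\theta(n-k)/n$ and $2\theta-1=\theta k/n$. Substituting $u=s/(L+\theta s)$, the bracket becomes
\[
\frac{\theta(1-\theta)s^2-(2\theta-1)Ls}{L^2}=\frac{s(s-2k)}{4n(n-k)} .
\]
Since $s\varphi''(s)=k\,\PP(\Pi_s=k)$, we obtain
\[
nE(u)\leq k\Big[-\delta+\frac{\theta}{2n}\,s(s-2k)\,\PP(\Pi_s=k)\Big]\leq0,
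\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}, part b)]
Lemma~\ref{lem:prophet} can be rewritten as
\[
(1-\theta u)\,g(s(u))\geq g_n(u)-(\theta k+\delta)u .
\]
Take $u=u(y)$ and integrate over $y\geq0$. Since $\mathrm dz=(1-\theta u(y))\dd y$, the left side gives $M_\infty(\Lambda)$. The right side gives $M_n(F)-(\theta k+\delta)h$.
\end{proof}

\paragraph{The other direction.}

\begin{proof}[Proof of Proposition~\ref{prop:reverse}]
Let $R(s)=\int_0^\infty(\Lambda(y)\wedge s)\dd y$. This function is concave, nondecreasing and bounded, it tends to $0$ at $0$, and $M_\infty(\Lambda)=\EE R(\Gamma)$.

For any $s>0$, the decision-maker can single out the best offers so that they form a stream of rate $s$. She randomizes at ties, and adds fictitious offers of value $0$ if $s>\Lambda(0)$. The mean value in this stream is $R(s)/s$. Suppose she takes the first such offer in a time interval of length $1/n$. She then uses a selection with probability $q=1-e^{-s/n}$, and her expected gain is $I(q):=qR(s)/s$. Put $I(0)=0$.

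Define $\psi(y)=\sup_{q\in[0,1)}\{I(q)-qy\}$ for $y\geq0$. This function is convex, with slopes in $[-1,0]$. It tends to $0$ at infinity, because $I(q)\leq R(s)/n$. Hence $\psi(y)=\EE(X-y)^+$ for some $X\geq0$, whose law we call $F$. Cut $[0,1]$ into $n$ equal intervals, and consider the policies that choose one rate $s$ and make at most one selection in each interval. Their optimal values satisfy \eqref{eq:dp}. Therefore $V_n(F)\leq V_\infty(\Lambda)$.

Let $U$ have law $\mathrm{Beta}(k,n-k)$. Then $g_n(u)=n\EE[U\wedge u]$, as both sides vanish at $0$ and have derivative $n\PP(\mathrm{Bin}(n-1,u)\leq k-1)$. Moreover,
\[
\int_0^\infty(u(y)\wedge q)\dd y=\inf_{y\geq0}\{\psi(y)+qy\}\geq I(q).
\]
So $M_n(F)\geq n\EE I(U)$. Since $nq\leq s\leq nq/(1-q)$, we have $nI(q)\geq(1-q)R(nq)$. If $U'$ has law $\mathrm{Beta}(k,n-k+1)$, this yields
\[
M_n(F)\geq\EE[(1-U)R(nU)]=\frac{n-k}{n}\,\EE R(nU')\geq\frac{n-k}{n+1}\,\EE R\big((n+1)U'\big).
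\]
Finally, $\Gamma$ has the law of $U'$ times an independent Gamma variable with shape $n+1$ and scale $1$. By Jensen's inequality, $\EE R((n+1)U')\geq\EE R(\Gamma)$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:exp}}

\begin{lemma}\label{lem:exp}
For the instance \eqref{eq:exp},
\[
V_\infty=k\ln b-a-\ln k!+\ln S,\qquad M_\infty\geq k-a+k\ln b-\EE[\Gamma\ln\Gamma],
\]
where
\[
S=\sum_{i=0}^k\frac{k!}{(k-i)!\,b^i}+\sum_{i\geq1}\frac{k!\,a^i}{(k+i)!}\;\leq\;1+\frac{k}{b-k+1}+\frac{a}{k+1-a}.
\]
\end{lemma}
\begin{proof}
Let $a>0$. Then $\Psi(z)=be^{-z}-a$ for $0\leq z\leq\ln(b/a)$. The functions $e_j(r)=\EE[(b/a)^{\Pi_{ar}\wedge j}]$ satisfy
\[
e_j(0)=1,\qquad e_j'=be_{j-1}-ae_j,\qquad 1\leq e_j/e_{j-1}\leq b/a .
\]
So $v_j=\ln e_j$ solves \eqref{eq:hjb}, whose solution is unique because $\Psi$ is Lipschitz. For $a=0$ the same holds with $e_j(r)=\sum_{i\leq j}(br)^i/i!$. In both cases $e_k(1)=e^{-a}b^kS/k!$. The bound on $S$ follows by comparing each sum with a geometric series.

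For the prophet, $M_\infty=\EE\int_a^b(\Gamma\wedge s)\,s^{-1}\dd s$. The integral equals $\Gamma-a+\Gamma\ln(b/\Gamma)$ when $\Gamma\in[a,b]$. Otherwise it is at least this quantity, since $\ln t\leq t-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
We have $\EE[\Gamma\ln\Gamma]=k\big(\sum_{i\leq k}1/i-\gamma_{\mathrm E}\big)\leq k\ln k+1/2$, where $\gamma_{\mathrm E}$ is Euler's constant. We also use Stirling's bound $k!\geq\sqrt{2\pi k}\,(k/e)^k$. Put
\[
A=k-a+k\ln(b/k),\qquad \rho=\ln\big(\sqrt{2\pi k}/S\big).
\]
Lemma~\ref{lem:exp} gives $V_\infty\leq A-\rho$ and $M_\infty\geq A-1/2$. Whenever $\rho\geq1/2$, it follows that
\begin{equation}\label{eq:loss}
1-\gamma_k\geq\frac{\rho-1/2}{A}.
\end{equation}

Next we bound $\delta_k:=d_k/(2(k+1))$. For $k=2$, the maximum defining $d_k$ is attained at $s=6$, so $\delta_2=36e^{-6}<0.09$. For $k\geq3$ and $s=2k+z$ with $z\geq0$, Stirling's bound gives
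\[
s\,\PP(\Pi_s=k)\leq\sqrt{\frac{2k}{\pi}}\Big(\frac2e\Big)^k\Big(1+\frac z{2k}\Big)^{k+1}e^{-z}\leq\sqrt{\frac{2k}{\pi}}\Big(\frac2e\Big)^ke^{-z(k-1)/(2k)} .
\]
Multiplying by $z$ and maximizing, we get
\[
\delta_k\leq\frac{\sqrt{2/\pi}}{e}\Big(\frac2e\Big)^k\frac{k^{3/2}}{k^2-1}.
\]
The right side decreases with $k$. Hence $\delta_3<0.077$, $\delta_4<0.046$, and $\delta_k<0.03$ for $k\geq5$. We now distinguish three cases.

\paragraph{Case 1: $k\in\{2,3\}$.}
Take $a=0$ and $b=3k$ in Lemma~\ref{lem:exp}. For $k=2$ we find $V_\infty=\ln25<3.219$ and $M_\infty>3.737$. Thus $k(1-\gamma_k)>0.277$, whereas $\sqrt k/8+\delta_k<0.267$. For $k=3$ we find $V_\infty=\ln172<5.148$ and $M_\infty>5.823$. Thus $k(1-\gamma_k)>0.347$, whereas $\sqrt k/8+\delta_k<0.294$.

\paragraph{Case 2: $4\leq k\leq8$.}
Take again $a=0$ and $b=3k$. Then $S\leq3/2$ and $A<2.1\,k$, so \eqref{eq:loss} gives
\[
k(1-\gamma_k)\geq\frac{\ln\big(\frac23\sqrt{2\pi k}\big)-\frac12}{2.1}.
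\]
For $k=4$ the right side exceeds $0.336$, whereas $\sqrt k/8+\delta_k<0.296$. For $5\leq k\leq8$ it exceeds $0.389$, whereas $\sqrt k/8+\delta_k<0.384$.

\paragraph{Case 3: $k\geq9$.}
Let $d=3\sqrt k+\frac{3}{2\sqrt k}-1$, which is at most $3\sqrt k\leq k$. Take $a=k-d$ and $b=k+d$. Then
\[
S\leq\frac{2k+1}{d+1}=\frac23\sqrt k,\qquad\rho\geq\ln\Big(\frac32\sqrt{2\pi}\Big)>1.324,\qquad A\leq2d\leq6\sqrt k .
\]
By \eqref{eq:loss}, $k(1-\gamma_k)\geq0.137\sqrt k\geq\sqrt k/8+0.036$, and $\delta_k<0.03$.

\medskip
In every case the margin is at least $0.005$, which completes the proof.
\end{proof}

\end{document}
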